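\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[A short proof of proper discontinuity]{A short proof of proper discontinuity on the Kapovich--Lustig domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}

\def\epsilon{\varepsilon}
\def\phi{\varphi}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\cvn}{\mathrm{cv}_N}
\newcommand{\cvnbar}{\overline{\mathrm{cv}}_N}
\newcommand{\CVN}{\mathrm{CV}_N}
\newcommand{\CVNbar}{\overline{\mathrm{CV}}_N}
\newcommand{\Curr}{\mathrm{Curr}(F_N)}
\newcommand{\PCurr}{\mathbb P\mathrm{Curr}(F_N)}

\begin{document}

\begin{abstract}
Kapovich and Lustig showed that a subgroup of $\Out(F_N)$ containing a
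hyperbolic iwip has canonical domains of proper discontinuity, one
consisting of projective trees and one of projective currents. We give
a short proof of their theorem. Both halves follow from one
inequality, applied to a group element and to its inverse.
\end{abstract}

\maketitle

\section{Introduction}

A Kleinian group acts properly discontinuously on the complement of
its limit set. For a subgroup of a mapping class group acting on
projective measured laminations, one must in general remove more,
namely every lamination having zero intersection with some point of
the limit set. That this suffices was shown by Masur~\cite{Masur} for
the handlebody group and by McCarthy and Papadopoulos~\cite{MP} in
general.

Kapovich and Lustig~\cite{KL} carried this construction over to
$\Out(F_N)$. Here intersection numbers pair two different spaces, the
compactified Outer space $\CVNbar$ and the space $\PCurr$ of
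projective currents. A subgroup $G$ containing a hyperbolic iwip has a
limit set in each of them. Deleting from either space the points that
have zero intersection with some limit point in the other space leaves
sets $\Delta_G^{cv}\subseteq\CVNbar$ and
$\Delta_G^{curr}\subseteq\PCurr$, which depend only on $G$ (see
Section~\ref{sect:limit}). The purpose of this note is to give a
simpler proof of the main theorem of~\cite{KL}.

\begin{thm}[Kapovich--Lustig]\label{thm:A}
If a subgroup $G\le\Out(F_N)$ contains a hyperbolic iwip, then
$\Delta_G^{cv}$ and $\Delta_G^{curr}$ are non-empty, open and
$G$-invariant, and $G$ acts properly discontinuously on each of them.
\end{thm}

The proof in~\cite{KL} follows the plan of~\cite{MP}, as does the
extension of~\cite{MP} by Kent and Leininger~\cite{KeLe}. A chain of
lemmas shows that various rescaling constants tend to zero along
subsequences, first for trees and then, using the results for trees,
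for currents. One then defines Dirichlet-type sets and proves that
their translates cover the domains and are locally finite.

We need none of these steps. Using the fixed points of one iwip, we
assign positive sizes $|T|$, $|\mu|$ and $s(g)$ to trees, currents and
outer automorphisms, in such a way that only finitely many $g$ have
size below a given bound. If $[T]$ ranges over a compact set
$K\subseteq\Delta_G^{cv}$, the definition of the domain gives at once
a constant $c>0$ with
\[
|Tg|\ge c\,s(g)\,|T|\qquad\text{for all } g\in G.
\]
So all but finitely many elements of $G$ strictly enlarge every tree
in $K$. But if $[T]$ and $[Tg]$ both lie in $K$, it cannot happen that
$g$ enlarges $T$ and $g^{-1}$ enlarges $Tg$. Since $s(g)$ is defined
symmetrically in trees and currents, the same argument applies to
$\Delta_G^{curr}$.

Apart from elementary geometry of trees, we quote only the background
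on which the definition of the domains already rests: compactness of
the two spaces, the intersection form, and North-South dynamics
together with the standard description of the fixed points. The proof
of Theorem~\ref{thm:A} does not use the results of~\cite{KL3} on zero
intersection and bi-Lipschitz equivalence, the results
of~\cite{BFH,KL4} on stabilizers and free subgroups, or proper
discontinuity on Outer space.

Several ingredients have appeared before. The functions $|T|$ and
$|\mu|$ are those that define the Dirichlet-type sets in~\cite{KL}.
Bounding a ratio of intersection numbers by compactness is a standard
device; see \cite[Theorem~1.4]{KL3} and \cite[Section~3]{BF}, where
Bestvina and Feighn also use a surface version of
Lemma~\ref{lem:finite}. Comparisons of this kind accompany the proper
discontinuity theorems for currents on surfaces of Erlandsson and
Mondello~\cite{EM} and of Burger, Iozzi, Parreau and
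Pozzetti~\cite{BIPP}. Closest to our inequality is an estimate of
Kapovich~\cite{Ka26}: uniformly near a current having positive
intersection with \emph{every} tree, an outer automorphism stretches
length by at least a fixed multiple of its Lipschitz constant. Points
of the two domains are only required to have positive intersection
with a limit set. What makes the argument work for them is that $s(g)$
can be read off inside either limit set.

\section{Trees, currents and their pairing}\label{sect:background}

We fix notation here; see \cite{CV,CM,Ka} for details.

\subsection{Trees}
Let $F_N$ be free of rank $N\ge2$. We write $\cvn$ for the space of
minimal, free, discrete isometric actions of $F_N$ on
$\mathbb R$-trees, and $\cvnbar$ for its closure among non-trivial
minimal actions. The topology is that of pointwise convergence of the
translation lengths $\|w\|_T$, $w\in F_N$. The group $\Out(F_N)$ acts
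on the right by $\|w\|_{Tg}=\|g(w)\|_T$. Dividing out by scaling gives
$\CVN\subseteq\CVNbar$, and $\CVNbar$ is compact. We fix a basis
$A=\{a_1,\dots,a_N\}$ of $F_N$, with Cayley tree $T_A\in\cvn$.

\subsection{Currents}
The space $\Curr$ consists of the $F_N$-invariant, flip-invariant
Radon measures on the set of ordered pairs of distinct points of
$\partial F_N$, with the weak-$*$ topology. Each $w\in F_N-\{1\}$ has
a counting current $\eta_w\ne0$. The group $\Out(F_N)$ acts linearly
on the left. The space $\PCurr$ of non-zero currents up to scaling is
compact. Square brackets denote projective classes.

\subsection{The pairing}

\begin{prop}[\cite{Ka,KL2}]\label{prop:int}
There is a continuous map
$\langle\ ,\ \rangle:\cvnbar\times\Curr\to[0,\infty)$, homogeneous in
the tree and linear in the current, such that
\[
\langle Tg,\mu\rangle=\langle T,g\mu\rangle
\quad\text{and}\quad
\langle T,\eta_w\rangle=\|w\|_T
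\]
for all $g\in\Out(F_N)$ and $w\ne1$. If $T\in\cvn$ and $\mu\ne0$, then
$\langle T,\mu\rangle>0$.
\end{prop}

In particular, the equation $\langle T,\mu\rangle=0$ defines a closed
subset of $\CVNbar\times\PCurr$.

\section{The poles of a hyperbolic iwip}\label{sect:ns}

An element of $\Out(F_N)$ is an \emph{iwip} if none of its positive
powers fixes the conjugacy class of a non-trivial proper free factor.
It is \emph{hyperbolic}, or \emph{atoroidal}, if none of its positive
powers fixes the conjugacy class of a non-trivial element.

\begin{prop}\label{prop:ns}
Let $\phi$ be a hyperbolic iwip, and let $\lambda_\pm>1$ be the
Perron--Frobenius eigenvalue of a train track representative of
$\phi^{\pm1}$.
\begin{enumerate}
\item $\phi$ fixes exactly two points $[T_+],[T_-]$ of $\CVNbar$, and
$[T]\phi^{\pm n}\to[T_\pm]$ as $n\to\infty$ whenever $[T]\ne[T_\mp]$.
\item For $T\in\cvn$, the trees $\lambda_\pm^{-n}T\phi^{\pm n}$
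converge in $\cvnbar$ to a representative of $[T_\pm]$. In particular
$T_\pm\phi^{\pm1}=\lambda_\pm T_\pm$.
\item $\phi$ fixes exactly two points $[\mu_+],[\mu_-]$ of $\PCurr$,
and $\phi^{\pm n}[\mu]\to[\mu_\pm]$ whenever $[\mu]\ne[\mu_\mp]$.
Moreover $\phi^{\pm1}\mu_\pm=\lambda_\pm\mu_\pm$.
\end{enumerate}
\end{prop}

Part (1) is a theorem of Levitt and Lustig~\cite{LL}. Part (2) is the
usual construction of $T_\pm$; see \cite{BFH} and
\cite[Section~4]{BF}. Part (3) is due to Martin~\cite{Martin}; for a
published proof see Uyanik~\cite{Uy}. We call the fixed points the
\emph{poles} of $\phi$. By (1) and (3), the following holds in either
space:
\begin{itemize}
\item[$(*)$] \emph{A closed $\phi$-invariant set that omits one pole
contains no point except possibly the other pole.}
\end{itemize}

\begin{conv}
From now on $G\le\Out(F_N)$ is a subgroup containing a hyperbolic iwip
$\phi$. We fix representatives $\mu_\pm$ and
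$T_\pm=\lim_n\lambda_\pm^{-n}T_A\phi^{\pm n}$ of its poles.
\end{conv}

The next lemma is a weak form of \cite[Theorem~1.3]{KL3}. We prove it
directly; for a similar use of North-South dynamics see
Hamenst\"adt~\cite[Section~2]{Ha}.

\begin{lem}\label{lem:pos}
For every $T\in\cvnbar$ and every non-zero $\mu\in\Curr$, the numbers
\[
|T|:=\langle T,\mu_+\rangle+\langle T,\mu_-\rangle
\quad\text{and}\quad
|\mu|:=\langle T_+,\mu\rangle+\langle T_-,\mu\rangle
\]
are positive.
\end{lem}

\begin{proof}
We have
\[
\langle T_\pm,\mu_\pm\rangle
=\lim_{n\to\infty}\lambda_\pm^{-n}\langle T_A,\phi^{\pm n}\mu_\pm\rangle
=\langle T_A,\mu_\pm\rangle>0.
\]
Thus the closed $\phi$-invariant set
$X_\pm=\{[T]:\langle T,\mu_\pm\rangle=0\}$ omits $[T_\pm]$, and $(*)$
gives $X_\pm\subseteq\{[T_\mp]\}$. Hence $X_+\cap X_-=\emptyset$,
which says that $|T|>0$ for all $T$. In the same way
$\{[\mu]:\langle T_\pm,\mu\rangle=0\}\subseteq\{[\mu_\mp]\}$, so that
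$|\mu|>0$.
\end{proof}

\section{Limit sets and the two domains}\label{sect:limit}

\begin{defn}[Limit sets]\label{defn:limit}
Put
\[
\Lambda_G^{cv}=\overline{[T_+]G\cup[T_-]G}\subseteq\CVNbar,\qquad
\Lambda_G^{curr}=\overline{G[\mu_+]\cup G[\mu_-]}\subseteq\PCurr.
\]
\end{defn}

By $(*)$, each of these is the smallest closed $G$-invariant subset of
its space that has more than one point. So they do not depend on
$\phi$. They are the limit sets of~\cite{KL}, where the definition is
split into two cases; we check this in Remark~\ref{rem:same}.

\begin{defn}[Domains, \cite{KL}]\label{defn:delta}
Put
\begin{align*}
\Delta_G^{cv}&=\{[T]\in\CVNbar:\langle T,\mu\rangle>0
 \text{ for all }[\mu]\in\Lambda_G^{curr}\},\\
\Delta_G^{curr}&=\{[\mu]\in\PCurr:\langle T,\mu\rangle>0
 \text{ for all }[T]\in\Lambda_G^{cv}\}.
\end{align*}
\end{defn}

\begin{lem}\label{lem:open}
Both domains are non-empty, open and $G$-invariant.
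\end{lem}

\begin{proof}
We have $\CVN\subseteq\Delta_G^{cv}$ by Proposition~\ref{prop:int},
and $[\mu_++\mu_-]\in\Delta_G^{curr}$ by Lemma~\ref{lem:pos}. The
complement of $\Delta_G^{cv}$ is the projection of a closed subset of
$\CVNbar\times\Lambda_G^{curr}$, so it is closed because
$\Lambda_G^{curr}$ is compact. The same reasoning applies to
$\Delta_G^{curr}$. Invariance follows from that of the limit sets and
from $\langle Tg,\mu\rangle=\langle T,g\mu\rangle$.
\end{proof}

\section{The size of an automorphism}\label{sect:size}

\begin{notation}
For $g\in\Out(F_N)$ let $s(g)$ be the sum of the four numbers
$\langle T_\epsilon,g\mu_\delta\rangle$, where
$\epsilon,\delta\in\{+,-\}$. Grouping the terms in the two possible
ways gives
\begin{equation}\label{eq:s}
s(g)=|g\mu_+|+|g\mu_-|=|T_+g|+|T_-g|.
\end{equation}
By Lemma~\ref{lem:pos}, the formula
\[
J([T],[\mu])=\frac{\langle T,\mu\rangle}{|T|\,|\mu|}
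\]
defines a continuous function on the compact space
$\CVNbar\times\PCurr$.
\end{notation}

\begin{lem}\label{lem:finite}
For each $R>0$, only finitely many $g\in\Out(F_N)$ satisfy $s(g)\le R$.
\end{lem}

\begin{proof}
Let $C=\max J$ and suppose that $s(g)\le R$. By \eqref{eq:s},
\[
|T_Ag|=\langle T_A,g\mu_+\rangle+\langle T_A,g\mu_-\rangle\le CR\,|T_A|.
\]
Hence for every $w\ne1$,
\[
\|g(w)\|_{T_A}=\langle T_Ag,\eta_w\rangle\le C^2R\,|T_A|\,|\eta_w|.
\]
Let $b_1,\dots,b_N$ be the images of $a_1,\dots,a_N$ under a
representative of $g$. We have shown that all $b_i$ and $b_ib_j$ have
translation length at most $L$ in $T_A$, for some integer $L$
independent of $g$.

It is well known that this leaves finitely many possibilities for $g$;
here is the argument. If the axes of $b_i$ and $b_j$ are at distance
$d>0$, then $\|b_ib_j\|_{T_A}=\|b_i\|_{T_A}+\|b_j\|_{T_A}+2d$, so
$d\le L$. The closed $L$-neighborhoods of the $N$ axes are therefore
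pairwise intersecting subtrees, and so they share a vertex $x\in F_N$.
Each $b_i$ moves $x$ by at most $3L$. Thus the representative
$a_i\mapsto x^{-1}b_ix$ of $g$ sends every $a_i$ to a word of length
at most $3L$.
\end{proof}

\section{Proper discontinuity}\label{sect:pd}

Together with Lemma~\ref{lem:open}, the following statement proves
Theorem~\ref{thm:A}.

\begin{thm}\label{thm:pd}
Let $K\subseteq\Delta_G^{cv}$ and $K'\subseteq\Delta_G^{curr}$ be
compact. Then only finitely many $g\in G$ satisfy
$Kg\cap K\ne\emptyset$ or $gK'\cap K'\ne\emptyset$.
\end{thm}

\begin{proof}
By Definition~\ref{defn:delta}, $J$ is positive on the compact sets
$K\times\Lambda_G^{curr}$ and $\Lambda_G^{cv}\times K'$. Choose $c>0$
with $J\ge c$ on both. For $g\in G$ the points $[g\mu_\pm]$ and
$[T_\pm g]$ lie in the limit sets, so \eqref{eq:s} gives
\begin{align*}
|Tg|&=\langle T,g\mu_+\rangle+\langle T,g\mu_-\rangle
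 \ge c\,s(g)\,|T| &&\text{for }[T]\in K,\\
|g\mu|&=\langle T_+g,\mu\rangle+\langle T_-g,\mu\rangle
 \ge c\,s(g)\,|\mu| &&\text{for }[\mu]\in K'.
\end{align*}
If $[T]$ and $[Tg]$ both lie in $K$, two applications of the first
inequality yield
\[
|T|=|(Tg)g^{-1}|\ge c^2s(g^{-1})s(g)\,|T|.
\]
If $[\mu]$ and $[g\mu]$ both lie in $K'$, the second yields
$|\mu|\ge c^2s(g^{-1})s(g)\,|\mu|$ in the same way. In either case
$s(g)\le1/c$ or $s(g^{-1})\le1/c$. By Lemma~\ref{lem:finite} there are
only finitely many such $g$.
\end{proof}

\begin{rem}\label{rem:same}
In \cite{KL} the limit set in either space is defined as the pair of
poles of $\phi$ if $G$ is virtually cyclic, and as the smallest
non-empty closed $G$-invariant set otherwise. This agrees with
Definition~\ref{defn:limit}. In the first case
$\langle\phi^k\rangle$ is normal in $G$ for some $k\ge1$, so $G$
preserves the fixed set of $\phi^k$, which is the pair of poles. In
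the second case it suffices to know that $G$ fixes no pole, since then
every non-empty invariant set has more than one point. And indeed the
stabilizer $H\le\Out(F_N)$ of a pole is virtually
cyclic~\cite{BFH,KL4}.

Even this last fact follows from Lemma~\ref{lem:finite}, by a
conjugation trick familiar from Kleinian groups. Inverting $\phi$ if
necessary, assume that the pole is $[T_+]$ or $[\mu_-]$. The number
$\langle T_+,\mu_-\rangle=\langle T_+\phi,\phi^{-1}\mu_-\rangle
=\lambda_+\lambda_-\langle T_+,\mu_-\rangle$ is zero, so
$\langle T_+,h\mu_-\rangle=0$ for all $h\in H$. Hence for $n\ge0$,
\[
s(\phi^nh\phi^{-n})=\langle T_+,h\mu_+\rangle+\langle T_-,h\mu_-\rangle
+(\lambda_+\lambda_-)^{-n}\langle T_-,h\mu_+\rangle\le s(h).
\]
So two of these conjugates coincide, and $h$ commutes with some
$\phi^k$, $k\ge1$. It follows that
$[T_\pm]h=\lim_n[T_Ah]\phi^{\pm kn}=[T_\pm]$, say
$T_\pm h=\alpha_\pm T_\pm$. Each coset of $\langle\phi\rangle$ in $H$
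contains an element $h$ with $1\le\alpha_+\le\lambda_+$. According as
$\alpha_-\le1$ or $\alpha_-\ge1$, formula \eqref{eq:s} bounds $s(h)$
or $s(h^{-1})$ by $\lambda_+|T_+|+|T_-|$. Thus there are only finitely
many cosets.
\end{rem}

Finally, the application given in \cite{KL} follows just as it does
there.

\begin{cor}
For $N\ge3$, the group $\Out(F_N)$ acts properly discontinuously on
the set of projective currents of full support.
\end{cor}

\begin{proof}
Hyperbolic iwips exist for $N\ge3$, so we may take $G=\Out(F_N)$. A
current of full support has positive intersection with every tree in
$\cvnbar$, by \cite[Corollary~1.6]{KL3}. Its class therefore lies in
$\Delta_G^{curr}$, and Theorem~\ref{thm:pd} applies.
\end{proof}

\end{document}
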